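\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Liouville systems at critical parameters]{An isoperimetric proof of compactness for singular Liouville systems at critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Zhang gave a curvature condition under which solutions of a Liouville system with negative singular sources stay bounded as the parameter approaches a critical hyper-surface from one side. Their proof rests on second order expansions of the bubbles and on a sharp comparison between different bubbles. We give a short proof that needs neither. An isoperimetric inequality controls the mass at each blowup point, and a convexity property of the coefficient matrix combines these local inequalities. The non-degeneracy and non-tangential assumptions become unnecessary. Two examples show that the original statement, read literally, is false. We prove it in corrected form, with the thresholds of the original argument.
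\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemann surface of area one, with Gauss curvature $K$. This article is about the Liouville system
\begin{equation}\label{sys0}
\Delta_g v_i+\sum_{j=1}^na_{ij}\rho_j\Big(\frac{H_je^{v_j}}{\int_MH_je^{v_j}dV_g}-1\Big)=4\pi\sum_{l=1}^N\gamma_l(\delta_{q_l}-1),\quad i\in I:=\{1,\dots,n\},
\end{equation}
where the $H_j$ are positive functions, $\rho_j>0$, the sources $q_l$ are distinct, and $-1<\gamma_l<0$. Such systems are the multi-component form of the mean field equation. They describe, among other things, equilibria of vortices and of interacting species; see \cite{CK,CSW,LZ1} for background.

Let $G$ be the Green's function, with $-\Delta_gG(\cdot,p)=\delta_p-1$ and mean zero. The substitution $u_i=v_i+4\pi\sum_l\gamma_lG(\cdot,q_l)$ moves the sources into the coefficients. We study sequences of $H^1$ solutions of the resulting system
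\begin{equation}\label{sys}
\Delta_g u_i^k+\sum_{j}a_{ij}\rho_j^k\Big(\frac{\fh_j^ke^{u_j^k}}{\int_M\fh_j^ke^{u_j^k}dV_g}-1\Big)=0,\qquad \int_Mu_i^k\,dV_g=0,
\end{equation}
where, for some $c$ independent of $k$,
\begin{equation}\label{hb}
\fh_i^k=H_i^ke^{-4\pi\sum_l\gamma_lG(\cdot,q_l)},\qquad c^{-1}\le H_i^k\le c,\qquad \|H_i^k\|_{C^3}\le c .
\end{equation}
Each $u_i^k$ lies in $W^{2,p}$ for some $p>1$ and is $C^2$ away from the sources. The matrix $A=(a_{ij})$ and its inverse $(a^{ij})$ always satisfy the conditions of Lin and Zhang \cite{LZ1}:
\begin{align*}
&(H1)\quad A\text{ is symmetric, nonnegative, irreducible and invertible;}\\
&(H2)\quad a^{ii}\le0,\quad a^{ij}\ge0\ \ (j\ne i),\quad \textstyle\sum_ja^{ij}\ge0\quad\text{for all }i\in I.
\end{align*}

Let $n_1<n_2<\cdots$ be the positive numbers of the form $m+\sum_{l\in J}(1+\gamma_l)$, with $m\ge0$ an integer and $J\subset\{1,\dots,N\}$. Put
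\[
\Lambda(\sigma)=4\sum_i\sigma_i-\langle A\sigma,\sigma\rangle,\quad
\Lambda_L(\rho)=\Lambda\Big(\frac{\rho}{2\pi n_L}\Big),\quad
\Gamma_L=\{\rho\in(0,\infty)^n:\Lambda_L(\rho)=0\}.
\]
By \cite{LZ1,GZ1}, solutions are bounded when the parameter stays away from the hyper-surfaces $\Gamma_L$. Our concern is the remaining case $\rho^k\to\rho\in\Gamma_L$. Set
\[
\fm_i=\sum_j a_{ij}\frac{\rho_j}{2\pi n_L},\qquad \fm=\min_i\fm_i,\qquad I_1=\{i\in I:\fm_i=\fm\}.
\]
Then $\fm>2$ by \cite[Section 2]{LZ1}. Since $\sum_i\rho_i(\fm_i-4)=0$, either $\fm<4$ or all $\fm_i$ equal $4$. In the second case we write $\rho=Q$.

A finite set $P=\{p_1,\dots,p_{L_2}\}$ is the \emph{blowup set} of $u^k$ if $\max_i(u_i^k-\log\int_M\fh_i^ke^{u_i^k})$ is bounded above on compact subsets of $M\setminus P$ and, for each $t$, tends to infinity along points converging to $p_t$. We list the regular points $p_1,\dots,p_{L_1}$ first and give them the weight $\mu_t=1$. A source $p_t=q_l$ has weight $\mu_t=1+\gamma_l$.

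At each $p_t$ fix an isothermal coordinate, with $g=e^{\phi}|dx|^2$ and $\phi(0)=0$, and a disk $B_t=\{|x|\le r_t\}$. The disks are disjoint, and $B_t\setminus\{p_t\}$ contains no source. In $B_t$ write $\fh_i^k=|x|^{2\mu_t-2}h_i^k$ and define
\[
\cK_i^k=\Delta_g\log h_i^k-2K+2\pi n_L,\qquad
\beta_t=(\fm-2)\mu_t,\qquad
c_t^*=\frac{4(2-\beta_t)}{\beta_t\,r_t^2}\max_{B_t}e^{-\phi}.
\]
Note that $0<\beta_t\le2$. The threshold $c_t^*$ does not involve the coefficient functions. It is determined by $\fm$, $\mu_t$, the geometry near $p_t$, and the distance from $p_t$ to the sources and to the rest of $P$.

\begin{thm}\label{main}
Let $u^k$ solve \eqref{sys}--\eqref{hb}, with $\rho^k\to\rho\in\Gamma_L$ and $\Lambda_L(\rho^k)\ge0$. Then $P$ is not the blowup set of any subsequence if one of the following holds for all $k$ and all $i\in I_1$:
\begin{itemize}
\item[(i)] $\cK_i^k\ge c_t^*$ in $B_t$ for $t=1,\dots,L_2$;
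\item[(ii)] $L_1\ge1$, $\rho=Q$, and $\cK_i^k(p_t)\ge0$ for $t=1,\dots,L_1$;
\item[(iii)] $L_1\ge1$, and $\cK_i^k\ge c_t^*+C_0$ in $B_t$ for $t=1,\dots,L_1$.
\end{itemize}
Here $C_0=0$ if $L_1=L_2$. Otherwise $C_0\ge0$ depends only on $\fm$, the surface, the disks, the weights, and upper bounds for $h_i^k(p_t)/h_i^k(p_1)$ and $\max_{B_t}(-\cK_i^k)$ for $t>L_1$.

Consequently $u^k$ is uniformly bounded if each possible blowup set satisfies one of these conditions.
\end{thm}

This is the main theorem of Gu and Zhang \cite[Theorem 1.1]{GZ2} in corrected form. Up to the conformal factor, $c_t^*$ is the threshold found in their proof. We do not need their assumptions that the regular points form a non-degenerate critical point of a reduced function $f$ and that $\rho^k$ approaches $\Gamma_L$ non-tangentially. We also allow $\rho^k\in\Gamma_L$.

\begin{rem}\label{rem}
The statement printed in \cite{GZ2} needs attention in three places.

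(1) \emph{The side.} It is described there as ``from above''. The proof in \cite[Section 2.1]{GZ2} concludes that blowup forces $\Lambda_L(\rho^k)<0$, so this has to mean that $\Lambda_L(\rho^k)$ tends to zero from above. From the other side, blowup does occur under (i); see Example \ref{ex2}.

(2) \emph{Singular points.} The printed hypothesis concerns only $t\le L_1$, while the proof uses it for all $t$. If $L_1=0$, the printed hypothesis is empty and the conclusion is false; see Example \ref{ex1}. If $L_1\ge1$, conditions (ii) and (iii) dispense with the threshold at singular points.

(3) \emph{Points and disks.} The printed hypothesis involves only the value $\cK_i^k(p_t)$, and the proof omits a Taylor remainder. For $\rho=Q$ and $L_1\ge1$ the value does suffice, by (ii). For $\fm<4$, no threshold for it that depends only on $\fm$ and the geometry can work; see Example \ref{ex2}. A valid pointwise condition, which implies (i), is $\cK_i^k(p_t)\ge c_t^*+\operatorname{osc}_{B_t}\cK_i^k$.
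\end{rem}

Earlier work finds the sign of $\Lambda_L(\rho^k)$ from an asymptotic expansion. This was done by Chen and Lin \cite{CL} for one equation, by Lin and Zhang \cite{LZ2} for systems with one bubble, by Huang and Zhang \cite{HZ} for several bubbles, and in \cite{GZ2} with sources. For systems, the method needs the classification of entire solutions, their linearized theory, and a precise comparison of the bubbles. Recently Ahmedou, Fey, Hu and Zhang \cite{AFHZ} derived the expansion without sources from an identity for the variance of the local masses, together with matching and local estimates around entire profiles.

Theorem \ref{main} needs only an upper bound for $\Lambda_L(\rho^k)$, and two inequalities supply it. First, we measure the local masses on super-level sets of equal area, one for each component, instead of on a disk. The isoperimetric inequality then replaces the Pohozaev identity, and no error terms from the shape of the bubble appear. Second, $A$ has exactly one positive eigenvalue. As a result, a discrepancy between the masses at different blowup points can only lower $\Lambda_L$, so its size need not be estimated. The only blowup analysis we quote is the rough description in \cite{LZ1,GZ1}, from which \cite{GZ2} also starts. No result of \cite{GZ2} is used, and we do not recover its two-sided expansions.

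The level set technique is classical \cite{Ba,Ta}. It was applied to Liouville equations in \cite{ChLi,Su,BC}, and to the symmetry of entire solutions of systems by Chanillo and Kiessling \cite{CK}. Our convexity step is an inequality counterpart of the variance identity of \cite{AFHZ}. A related property of $A$, that proper principal submatrices of $A^{-1}$ are negative semi-definite, is used in \cite{LZ1,GZ1}.

Section two states a criterion for the sign of $\Lambda_L(\rho^k)$ and deduces Theorem \ref{main} from it. Section three treats one blowup point, section four combines the local masses, and section five proves the criterion. The isoperimetric inequality is proved in section six. Section seven contains the examples, which play no part in the proof.

\section{Results on the sign of $\Lambda_L$}

Set
\[
\ve_i^k=\rho_i^k\Big/\int_M\fh_i^ke^{u_i^k}dV_g,\qquad \ve_k=\max_i\ve_i^k.
\]
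We quote the following from \cite[Section 2, in particular Lemmas 2.2--2.4]{GZ1}, which extends \cite{LZ1}.

\begin{thmA}
Let $\rho^k\to\rho\in\Gamma_L$. If $u^k$ is not uniformly bounded, a subsequence has a finite nonempty blowup set $P$. For a sequence with such a blowup set, $\sum_t\mu_t=n_L$, the $u_i^k$ are bounded on compact subsets of $M\setminus P$, and along a subsequence
\begin{gather}
\ve_i^k\fh_i^ke^{u_i^k}dV_g\rightharpoonup\frac{\rho_i}{n_L}\sum_t\mu_t\delta_{p_t},\label{conc}\\
\log\ve_i^k=-(\fm_i-2+o(1))\lambda_k\label{rate}
\end{gather}
for all $i\in I$. Here $\lambda_k\to\infty$ does not depend on $i$; it is half the height of the bubble at $p_1$.
\end{thmA}

For a blowup sequence we pass to a subsequence on which Theorem A holds, $H_i^k\to H_i$ in $C^2$, and $\ve_i^k/\ve_k\to\ell_i$. Then $\max_i\ell_i=1$, and \eqref{rate} gives $\ell_i=0$ for $i\notin I_1$. Limits of $\fh_i^k$, $h_i^k$, $\cK_i^k$ are written without $k$. By \eqref{conc} and Green's formula,
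\begin{equation}\label{outer}
u_i^k\to 2\pi\fm_i\sum_t\mu_tG(\cdot,p_t)\quad\text{locally uniformly in }M\setminus P.
\end{equation}
Let $F_i=\fh_i\exp(2\pi\fm_i\sum_t\mu_tG(\cdot,p_t))$ and $\beta_{it}=(\fm_i-2)\mu_t$. In $B_t$ we have $F_i\,dV_g=|x|^{-2-\beta_{it}}e^{\Psi_{it}}dx$ with $\Psi_{it}\in C^2(B_t)$. Since $\Delta\phi=-2Ke^\phi$,
\begin{equation}\label{kappa}
\Delta\Psi_{it}=\kappa_{it}:=e^{\phi}\big(\cK_i+2\pi n_L(\fm_i-1)\big).
\end{equation}

Suppose $i\in I_1$ and $\beta_t<2$. The mean $a_{it}^\circ(r)$ of $e^{\Psi_{it}-\Psi_{it}(0)}$ over $|x|=r$ is $1+O(r^2)$. Hence the following finite part exists:
\begin{equation}\label{Dit}
\begin{aligned}
D_{it}&:=\lim_{\delta\to0}\Big(\int_{\delta<|x|<r_t}F_i\,dV_g-\frac{2\pi}{\beta_t}e^{\Psi_{it}(0)}\delta^{-\beta_t}\Big)\\
&=2\pi e^{\Psi_{it}(0)}\Big(\int_0^{r_t}\frac{a_{it}^\circ(r)-1}{r^{1+\beta_t}}\,dr-\frac{r_t^{-\beta_t}}{\beta_t}\Big).
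\end{aligned}
\end{equation}
If $\beta_t<2$ for all $t$, put $M_0=M\setminus\bigcup_tB_t$ and $D_i=\int_{M_0}F_i\,dV_g+\sum_tD_{it}$. Up to sign and normalization, such integrals are the leading coefficients in \cite{LZ2,HZ,GZ2}.

\begin{thm}\label{sign}
Let $u^k$ be a blowup sequence as above.
\begin{itemize}
\item[(a)] If $\rho\ne Q$ or $L_1=0$, so that all $\beta_t<2$, then
\[
\limsup_{k\to\infty}\frac{\pi n_L\Lambda_L(\rho^k)}{\ve_k}\le-(\fm-2)\sum_{i\in I_1}\ell_iD_i .
\]
\item[(b)] If $\rho=Q$, $L_1\ge1$, and $\kappa_{it}(0)>0$ for all $i\in I$ and $t\le L_1$, then $\Lambda_L(\rho^k)/\ve_k\to-\infty$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{main}}
Suppose a subsequence has blowup set $P$. We show that $\Lambda_L(\rho^k)<0$ for some $k$, which is a contradiction. By \eqref{kappa}, $\kappa_{it}>e^\phi\cK_i$.

If $\rho=Q$ and $L_1\ge1$, each of (i)--(iii) gives $\kappa_{it}(0)>0$ for $t\le L_1$, and Theorem \ref{sign}(b) applies.

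Otherwise it suffices, by Theorem \ref{sign}(a), to prove $D_i>0$ for $i\in I_1$. We estimate $D_{it}$ much as in \cite[Section 2.1]{GZ2}, but with the mean value inequality in place of Taylor's formula. Since $e^y\ge1+y$ and $\Delta\Psi_{it}=\kappa_{it}$, we have $a_{it}^\circ(r)-1\ge\frac{r^2}4\min_{B_t}\kappa_{it}$. So \eqref{Dit} gives
\[
D_i\ge\sum_tb_{it}\Big(\min_{B_t}\kappa_{it}-\frac{4(2-\beta_t)}{\beta_tr_t^2}\Big),\qquad
b_{it}=\frac{\pi e^{\Psi_{it}(0)}r_t^{2-\beta_t}}{2(2-\beta_t)}>0 .
\]
Under (i), every bracket is positive.

Under (iii), the bracket with $t\le L_1$ exceeds $C_0\min_{B_t}e^\phi$. For $t>L_1$ the bracket is at least $-C'$, and $b_{it}\le C''b_{i1}$. Here $C',C''\ge0$ depend only on the quantities listed in the theorem, because $e^{\Psi_{it}(0)}/h_i(p_t)$ is determined by $\fm$, the weights and $G$. Thus $D_i>0$ if $C_0=(L_2-L_1)C'C''\max_{B_1}e^{-\phi}$.

The last assertion of the theorem follows from Theorem A. \qed

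\section{The equation around a blowup point}

We fix $t$ and drop it from the notation. Let $\gamma=\mu-1\in(-1,0]$, $d\nu=|x|^{2\gamma}dx$, and $w_i^k=u_i^k+\log h_i^k+\phi$. Then $\fh_i^ke^{u_i^k}dV_g=e^{w_i^k}d\nu$ in $B$, and
\begin{equation}\label{loc}
-\Delta w_i^k=\sum_ja_{ij}\ve_j^k|x|^{2\gamma}e^{w_j^k}-\kappa_i^k,
\end{equation}
where $\kappa_i^k=e^\phi(\Delta_g\log h_i^k-2K+\sum_ja_{ij}\rho_j^k)$ tends to $\kappa_i$ uniformly. By \eqref{outer},
\[
w_i^k\to W_i:=-\fm_i\mu\log|x|+\Psi_i\quad\text{locally uniformly in }B\setminus\{0\}.
\]

For a function $w$ on $B$ and $0<s<\nu(B)$, let $w^*(s)=\inf\{\tau:\nu(\{w>\tau\})\le s\}$ be the decreasing rearrangement. It has the same distribution as $w$, and
\begin{equation}\label{HL}
\nu(\{w>w^*(s)\})\le s,\qquad \int_Ee^w\,d\nu\le\int_0^{s}e^{w^*}\quad\text{whenever }\nu(E)\le s .
\end{equation}
The function $W_i^*$ is continuous, because $W_i$ is continuous on the connected set $B\setminus\{0\}$. Since $w_i^k\to W_i$ in measure, $w_i^{k*}(s)\to W_i^*(s)$ for every $s$.

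For $0<S<\nu(B)$ define a normalized mass and a curvature term:
\[
\sigma_i^k=\frac{\ve_i^k}{2\pi\mu}\int_0^Se^{w_i^{k*}}ds,\qquad
T_i^k=\frac1{2\pi\mu}\int_0^Se^{w_i^{k*}(s)}\Big(\int_{\{w_i^k>w_i^{k*}(s)\}}\kappa_i^k\,dx\Big)ds .
\]
The following inequality is proved in section six. It holds for each $k$ and has no error term.

\begin{prop}\label{iso}
If $w_i^{k*}(S)>\max_{\partial B}w_i^k$ for all $i$, then
\[
\pi\mu\,\Lambda(\sigma^k)\le\sum_i\ve_i^k\big(2Se^{w_i^{k*}(S)}-T_i^k\big).
\]
\end{prop}

Since $W_i^*(S)\to\infty$ as $S\to0$, the hypothesis holds for each small $S$ once $k$ is large. The next two lemmas deal with the right hand side.

\begin{lem}\label{T}
Fix $i$ and a small $S>0$.
\begin{itemize}
\item[(1)] If $\beta_{i}<2$, then $|T_i^k|\le CS^{\vartheta}$, with $C,\vartheta>0$ independent of $k$ and $S$.
\item[(2)] If $\beta_i\ge2$ and $\fm<4$, then $\ve_i^kT_i^k=o(\ve_k)$.
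\item[(3)] If $\mu=1$, $\fm_i=4$ and $\kappa_i(0)>0$, then $T_i^k\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Write $w=w_i^k$. The sum $\Phi$ on the right of \eqref{loc} is nonnegative, and $\int_B\Phi\to2\pi\fm_i\mu$ by \eqref{conc}. The maximum principle gives
\[
w(x)\le C+\frac1{2\pi}\int_B\log\frac{2r}{|x-y|}\,\Phi(y)\,dy,
\]
where $r$ is the radius of $B$. As in Brezis and Merle \cite{BM}, Jensen's inequality yields $e^{\alpha w(x)}\le C\int_B|x-y|^{-\alpha\fm_i\mu+o(1)}\Phi(y)\,dy$ for each $\alpha>0$. Also $\sup_y\int_B|x-y|^{-b}d\nu(x)$ is finite for $0\le b<2\mu$. Integration in $x$ therefore gives
\[
\int_Be^{\alpha w}dx\le C\quad\Big(0<\alpha<\frac2{\fm_i\mu}\Big),\qquad
\int_Be^{\alpha'w}d\nu\le C\quad\Big(0<\alpha'<\frac2{\fm_i}\Big).
\]
By the first bound, $\{w>\tau\}$ has Lebesgue measure at most $Ce^{-\alpha\tau}$. Hence
\[
|T_i^k|\le C\int_0^Se^{(1-\alpha)w^*}ds .
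\]

(1) The condition $\beta_i<2$ says that $\frac2{\fm_i\mu}+\frac2{\fm_i}>1$. So we can choose $0<1-\alpha<\alpha'$. H\"older's inequality gives the claim with $\vartheta=1-(1-\alpha)/\alpha'$.

(2) Now $\alpha'<1-\alpha<1$ for all admissible exponents. Interpolating between the second bound and $\int_Be^wd\nu\le C/\ve_i^k$, we get $\ve_i^k|T_i^k|\le C(\ve_i^k)^{\alpha/(1-\alpha')}$. The exponent can be taken arbitrarily close to $2/\beta_i$, and
\[
\frac2{\beta_i}\ge\frac2{\fm_i-2}>\frac{\fm-2}{\fm_i-2}.
\]
The claim follows from \eqref{rate}.

(3) For small $S$ and large $k$, the set $\{w>w^*(S)\}$ lies in a fixed disk on which $\kappa_i^k\ge\kappa_i(0)/2$. Since $W_i^*(s)=-2\log s+O(1)$, there is $\zeta\in(0,1)$ with $W_i^*(\zeta s)>W_i^*(s)$ for all $s\le S$. So, for each such $s$, the set $\{w>w^*(s)\}$ has area at least $\zeta s$ when $k$ is large. Fatou's lemma gives $\liminf_k T_i^k\ge C^{-1}\int_0^Ss^{-2}\,s\,ds=\infty$.
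\end{proof}

\begin{lem}\label{E}
Let $E_i(S)=(\fm_i-2)\int_S^{\nu(B)}e^{W_i^*}ds-2Se^{W_i^*(S)}$. If $i\in I_1$ and $\beta=\beta_t<2$, then $E_i(S)\to(\fm-2)D_{it}$ as $S\to0$.
\end{lem}

\begin{proof}
For small $\delta>0$ let $\tau=\Psi_i(0)-\fm\mu\log\delta$. Near the origin $W_i$ decreases strictly along rays. So $\{W_i>\tau\}=\{|x|<\varrho(\omega)\}$, where $\omega=x/|x|$, and the equation $W_i(\varrho\omega)=\tau$ gives
\[
\varrho(\omega)=\delta\big(1+\delta\,z\cdot\omega+O(\delta^2)\big),\qquad z=\nabla\Psi_i(0)/(\fm\mu).
\]
The number $S=\nu(\{W_i>\tau\})$ is continuous and strictly increasing in $\delta$. It therefore takes all small positive values, and $W_i^*(S)=\tau$. As $z\cdot\omega$ has mean zero on the circle, $S=\frac\pi\mu\delta^{2\mu}(1+O(\delta^2))$, and so
\[
2Se^\tau=(\fm-2)\frac{2\pi}{\beta}e^{\Psi_i(0)}\delta^{-\beta}+O(\delta^{2-\beta}).
\]
For the same reason,
\[
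\int_{B\cap\{|x|>\delta\}}e^{W_i}d\nu-\int_S^{\nu(B)}e^{W_i^*}ds
=\int_{\mathbb S^1}\int_\delta^{\varrho(\omega)}\frac{e^{\Psi_i(s\omega)}}{s^{1+\beta}}\,ds\,d\omega=O(\delta^{2-\beta}).
\]
Since $e^{W_i}d\nu=F_i\,dV_g$, the lemma follows from \eqref{Dit}.
\end{proof}

\section{The comparison of local masses}

The function $\Lambda$ is not convex. Near its zero set, however, it agrees with a convex function up to a factor close to one.

\begin{lem}\label{convex}
Let $\Lambda(\xi)=0$, and let $\theta_t>0$ satisfy $\sum_t\theta_t=1$. If $\sigma_t^k\to\xi$ for each $t$ and $z^k\to0$, then
\[
(1+o(1))\,\Lambda\Big(\sum_t\theta_t\sigma_t^k+z^k\Big)\le\sum_t(1+o(1))\,\theta_t\Lambda(\sigma_t^k)+\nabla\Lambda(\xi)\cdot z^k+o(|z^k|).
\]
\end{lem}

\begin{proof}
By $(H1)$ and the Perron--Frobenius theorem, the largest eigenvalue $\lambda>0$ of $A$ is simple and has a positive eigenvector. By $(H2)$, the matrix $A^{-1}+b\,\mathrm{Id}$ is nonnegative for large $b$. It has the same positive eigenvector, so its spectral radius is $\lambda^{-1}+b$. Hence $A$ has no eigenvalue in $(0,\lambda)$, and $\lambda$ is its only positive eigenvalue.

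The row sums of $A^{-1}$ are nonnegative and not all zero, so $c_0:=2(\sum_{i,j}a^{ij})^{1/2}$ is positive. With $y=\sigma-2A^{-1}(1,\dots,1)^T$ we have $\Lambda(\sigma)=c_0^2-\langle Ay,y\rangle$. Thus $\mathcal N(\sigma)=\langle Ay,y\rangle^{1/2}$ is smooth near $\xi$, and
\[
D^2\mathcal N[v,v]=\mathcal N^{-1}\langle Av^\perp,v^\perp\rangle,\qquad v^\perp=v-\mathcal N^{-2}\langle Ay,v\rangle y .
\]
This is at most zero, for otherwise $A$ would be positive definite on the plane spanned by $y$ and $v^\perp$. Therefore
\[
\Theta:=2c_0(c_0-\mathcal N)=\frac{2c_0}{c_0+\mathcal N}\,\Lambda
\]
is convex near $\xi$. The factor in front of $\Lambda$ equals one at $\xi$, so $\nabla\Theta(\xi)=\nabla\Lambda(\xi)$. Apply the mean value theorem and Jensen's inequality to $\Theta$.
\end{proof}

\section{The leading term}

\begin{proof}[Proof of Theorem \ref{sign}]
We restore the index $t$ and fix a small $S>0$. The mass that the $\sigma_{it}^k$ do not count is
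\[
R_i^k:=\rho_i^k-2\pi\sum_t\mu_t\sigma_{it}^k
=\ve_i^k\Big(\int_{M_0}\fh_i^ke^{u_i^k}dV_g+\sum_t\int_S^{\nu(B_t)}e^{w_{it}^{k*}}ds\Big),
\]
where $M_0=M\setminus\bigcup_tB_t$. For $s\ge S$ we have $w_{it}^{k*}(s)\le w_{it}^{k*}(S)\le C$. By dominated convergence and \eqref{outer},
\[
R_i^k=\ve_i^k\Big(\int_{M_0}F_i\,dV_g+\sum_t\int_S^{\nu(B_t)}e^{W_{it}^*}ds+o(1)\Big).
\]
In particular $R^k=O(\ve_k)$, and \eqref{conc} gives $\sigma_t^k\to\xi:=\rho/(2\pi n_L)$ for every $t$.

Apply Lemma \ref{convex} with $\theta_t=\mu_t/n_L$ and $z^k=R^k/(2\pi n_L)$, noting that $\partial_i\Lambda(\xi)=-2(\fm_i-2)$. Then bound each $\Lambda(\sigma_t^k)$ by Proposition \ref{iso}. The result is
\begin{equation}\label{key}
\begin{aligned}
(1+o(1))\frac{\pi n_L\Lambda_L(\rho^k)}{\ve_k}\le&-\sum_{i\in I_1}\ell_i\Big((\fm-2)\int_{M_0}F_i\,dV_g+\sum_tE_{it}(S)\Big)\\
&-\sum_{i,t}(1+o(1))\frac{\ve_i^k}{\ve_k}T_{it}^k+o(1).
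\end{aligned}
\end{equation}

In case (a), either $\fm<4$ or all $\beta_{it}<2$. By Lemma \ref{T}(1) and (2), the last sum in \eqref{key} is at most $CS^\vartheta+o(1)$ in absolute value. Let $k\to\infty$, then let $S\to0$ and use Lemma \ref{E}.

In case (b), keep $S$ fixed. At singular points $\beta_{it}=2\mu_t<2$, so $T_{it}^k$ is bounded by Lemma \ref{T}(1). At regular points $T_{it}^k\to+\infty$ for every $i$, by Lemma \ref{T}(3). Since $\ell_i=1$ for some $i$, the right hand side of \eqref{key} tends to $-\infty$.
\end{proof}

\section{The local isoperimetric inequality}

\begin{proof}[Proof of Proposition \ref{iso}]
We omit $k$. Let $\Omega$ be a bounded open set whose boundary is $C^1$ and avoids the origin. Then
\begin{equation}\label{huber}
4\pi\mu\,\nu(\Omega)\le\Big(\int_{\partial\Omega}|x|^\gamma\Big)^2 .
\end{equation}
This is a case of Huber's inequality \cite{Hu}, and it has a direct proof. The map $x\mapsto|x|^\gamma x$ has Jacobian $\mu|x|^{2\gamma}$. Since $\mu\le1$, it stretches lengths by at most the factor $|x|^\gamma$. So \eqref{huber} follows from the Euclidean isoperimetric inequality for the image of $\Omega$.

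Fix $i$ and let $\tau_0=w_i^*(S)$. For $\tau\ge\tau_0$ the set $\Omega_\tau=\{w_i>\tau\}$ is compactly contained in the open disk. Put $J(\tau)=-\int_{\Omega_\tau}\Delta w_i\,dx$. By Sard's theorem, almost every $\tau$ is a regular value different from $w_i(0)$, and then $J(\tau)=\int_{\partial\Omega_\tau}|\nabla w_i|$. As $J$ is right continuous, $J\ge0$ on all of $[\tau_0,\infty)$. By \eqref{huber} and the Cauchy--Schwarz inequality,
\[
4\pi\mu\,\nu(\Omega_\tau)\le J(\tau)\int_{\partial\Omega_\tau}\frac{|x|^{2\gamma}}{|\nabla w_i|}\qquad\text{for a.e. }\tau>\tau_0 .
\]
Multiply by $e^\tau$ and integrate over $\tau>\tau_0$. The co-area formula and $J\ge0$ give
\begin{equation}\label{one}
4\pi\mu\int_0^S\big(e^{w_i^*}-e^{\tau_0}\big)ds\le\int_{\Omega_{\tau_0}}e^{w_i}J(w_i)\,d\nu\le\int_0^Se^{w_i^*}J(w_i^*)\,ds .
\end{equation}

The coupling enters only now. Let $X_j(s)=\ve_j\int_0^se^{w_j^*}$. By \eqref{loc}, \eqref{HL} and $a_{ij}\ge0$,
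\[
J(w_i^*(s))\le\sum_ja_{ij}X_j(s)-\int_{\{w_i>w_i^*(s)\}}\kappa_i\,dx .
\]
Insert this in \eqref{one}, multiply by $\ve_i$, and sum over $i$. Since $A$ is symmetric, $\sum_{i,j}a_{ij}X_i'X_j=\frac12\langle AX,X\rangle'$. Hence
\[
4\pi\mu\sum_iX_i(S)-\tfrac12\langle AX(S),X(S)\rangle\le2\pi\mu\sum_i\ve_i\big(2Se^{w_i^*(S)}-T_i\big).
\]
As $X(S)=2\pi\mu\sigma$, the left hand side equals $2\pi^2\mu^2\Lambda(\sigma)$.
\end{proof}

\section{Two examples}

We now justify Remark \ref{rem}. Take $M=\mathbb R^2/\mathbb Z^2$ and $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which satisfies $(H1)$ and $(H2)$. The origin carries a source of strength $\gamma\in(-1,0)$, or no source if $\gamma=0$. Thus $n_1=\mu=1+\gamma$.

Fix $\kappa\ge0$, $0<\eta\le1/8$ and $\theta>0$. Let $w^k$ be radial solutions of
\[
-\Delta w_i=\sum_ja_{ij}|x|^{2\gamma}e^{w_j}-\kappa\qquad\text{in }\{|x|\le2\eta\}
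\]
with bounded masses, such that $e_i^k:=e^{w_i^k(\eta)}\to0$. Let $\chi$ be a radial cutoff that equals one for $|x|\le\eta$ and vanishes for $|x|\ge\eta+\min\{\theta,\eta\}$. Define
\begin{gather*}
\Phi_i^k=\chi|x|^{2\gamma}e^{w_i^k}+(1-\chi)\theta e_i^k,\qquad \rho_i^k=\int_M\Phi_i^k,\\
u_i^k=\sum_ja_{ij}\int_MG(\cdot,y)\Phi_j^k(y)\,dy,\qquad \fh_i^k=\Phi_i^ke^{-u_i^k}/e_i^k .
\end{gather*}
Then $u^k$ solves \eqref{sys}. Away from the origin, $\log(\Phi_i^k/e_i^k)$ and $u_i^k$ are locally bounded with all derivatives. For $|x|\le\eta$ we have $\Delta\log h_i^k=\kappa-\sum_ja_{ij}\rho_j^k$. Hence \eqref{hb} holds. The mass of $\Phi_i^k$ outside $\{|x|\le\eta\}$ lies between $\theta e_i^k/2$ and $C\theta e_i^k$, with $C$ independent of $k$ and $\theta$.

\begin{exa}\label{ex1}
Let $\gamma<0$, $\kappa=0$, and $e^{w_i^k}=8\mu^2\epsilon^{2\mu}(\epsilon^{2\mu}+|x|^{2\mu})^{-2}$ with $\epsilon=1/k$. The mass in $\{|x|\le\eta\}$ is $8\pi\mu-(\frac\pi\mu\eta^{2\mu}+o(1))e_i^k$. So $\rho_1^k=\rho_2^k\to8\pi\mu$, with $\Lambda_1(\rho^k)>0$ if $\theta$ is small and $\Lambda_1(\rho^k)<0$ if $\theta$ is large. The source is the only blowup point. Thus, when $L_1=0$, non-tangential blowup can occur from either side.
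\end{exa}

\begin{exa}\label{ex2}
Let $\gamma=0$, $w_1^k(0)=2\log k$ and $w_2^k(0)=2\log k-\alpha$, where $0\le\alpha\le\alpha_0$. The functions $w_i^k(y/k)-2\log k$ converge locally to a radial entire solution $U^\alpha$ of the system with $\kappa=0$. Both components of $U^0$ have mass $8\pi$. If $\alpha_0$ is small, both components of $U^\alpha$ therefore have mass greater than $6\pi$ in a fixed disk $\{|y|\le R_0\}$.

It follows that $r(w_i^k)'\le-3+\kappa r^2/2$ and $e^{w_i^k}\le Ck^{-1}r^{-3}$ for $R_0/k\le r\le2\eta$. Hence $\rho_i^k\to\int_{\mathbb R^2}e^{U_i^\alpha}$ uniformly in $\alpha$. With $\sigma_i^k=\int_0^\eta re^{w_i^k}dr$, integration of the radial equations gives
\begin{equation}\label{poh}
\Lambda(\sigma^k)=2\eta^2\sum_ie_i^k-\kappa\sum_i\int_0^\eta r^3e^{w_i^k}dr .
\end{equation}
The right hand side tends to zero, so the limit of $\rho^k$ lies on $\Gamma_1$.

Since $\Delta(w_1^k-w_2^k)=e^{w_1^k}-e^{w_2^k}$, we have $w_1^k\ge w_2^k$. Likewise $U_1^\alpha>U_2^\alpha$ for $\alpha>0$. Fix $d$ with $0<d<\int(e^{U_1^{\alpha_0}}-e^{U_2^{\alpha_0}})$. By the intermediate value theorem we can choose $\alpha=\alpha_k$ with $\rho_1^k-\rho_2^k=d$. The limit $\rho\in\Gamma_1$ is then determined by $d$ alone, and $\fm=\rho_2/2\pi<4$. Moreover $\rho_1^k-\rho_1=\rho_2^k-\rho_2$, so the approach is non-tangential.

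From $r(w_1^k)'\ge-\fm+o(1)$ we get $e^{w_2^k}\le e^{w_1^k}\le e_1^k(\eta/r)^{\fm+o(1)}$ for $r\le\eta$. So \eqref{poh} yields
\[
\Lambda_1(\rho^k)\ge\Big(2\eta^2\Big(1-\frac{\kappa\eta^2}{4-\fm}\Big)-C\theta+o(1)\Big)e_1^k .
\]
For any $\kappa$, this is positive for large $k$ if we choose $\eta$ small and then $\theta$ small. If instead $\eta=1/8$ and $\kappa$ is large, condition (i) holds, and Theorem \ref{main} forces $\Lambda_1(\rho^k)<0$ for large $k$. In both cases $\cK_i^k(0)=\kappa-\sum_ja_{ij}\rho_j^k+2\pi$ is as large as we like, while the surface and $\fm$ stay fixed.

The non-degeneracy assumption of \cite{GZ2} can also be met. Here $f=\sum_i\rho_i\log h_i$ up to a constant. It is invariant under a quarter turn, so the origin is a critical point, non-degenerate for large $\kappa$. Multiply both $\Phi_i^k$ by $e^\psi$, where $\psi$ is a small generic smooth function that vanishes near the origin. This adds $(\rho_1+\rho_2)\psi$ to $f$ and makes it a Morse function. The masses change by $O(\|\psi\|_\infty e_1^k)$, so the argument above is unaffected.
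\end{exa}

\end{document}
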